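# Tails of coloured invariants of torus knots for arbitrary highest weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanade showed that the $\mathfrak{sl}_r$ invariants of the torus knot $T(p,p')$, coloured by $n\Lambda_1$, converge to a character of $\mathcal W_r(p,p')$ when $r\le p$. We prove a limit theorem for every $r$, every torus knot and every highest weight. The limit factorises over a Levi subalgebra determined by a moment polytope. We also prove Kanade's conjectures on the case $p<r$ and on asymptotic weight multiplicities. Finally, we settle the Garoufalidis–Vuong stability conjecture for the knots $T(p,p')$ and all simple Lie algebras. It holds on arithmetic progressions of colours, and it can fail without passing to progressions.

## 1. Introduction

### Notation

Fix coprime integers $2\le p<p'$. Let $G$ be a simply connected simple complex group with Lie algebra $\mathfrak g$, maximal torus $T$, centre $Z$ and Coxeter number $h$. Write $\Phi$ for the roots, $W$ for the Weyl group, $\varepsilon$ for its sign character, $Q\subset P$ for the root and weight lattices, and $\rho$ for the Weyl vector. Short roots have $|\alpha|^2=2$. The irreducible module $V_\lambda$ has weight multiplicities $m_\lambda(\nu)$.

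Let $\psi_p$ be the Adams operation, and write $\psi_p(\operatorname{ch}V_\lambda)=\sum_\mu c_\mu\operatorname{ch}V_\mu$. By the Rosso–Jones formula [RJ, Mo], the framed, unnormalised invariant of $T(p,p')$ is
$$J_\lambda=\sum_\mu c_\mu\, q^{\frac{p'}{2p}(\mu,\mu+2\rho)}\operatorname{qdim}V_\mu .$$
Put $\Delta=\prod_{\alpha>0}(1-q^{(\alpha,\rho)})$ and $F_\lambda=\Delta J_\lambda$. For $\mathfrak{sl}_r$ we write $\Delta_r$, with $\Delta_0=\Delta_1=1$.

A hat denotes division by the lowest-order term, including its coefficient. Limits are coefficientwise unless stated otherwise. The symbol $O(q^a)$ denotes a series whose exponents are all at least $a$. Set
$$E(\nu,w)=\tfrac{pp'}2|\nu|^2+p'(\nu,\rho)-p(\nu,w\rho)+(\rho,\rho-w\rho),\qquad \varphi(\nu)=\sum_{w\in W}\varepsilon(w)q^{E(\nu,w)} .$$
For $\mathfrak g=\mathfrak{sl}_s$ with $s\le p$, the character formula recalled in [K1, §3] reads
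$$\Omega_s:=\sum_{\nu\in Q}\varphi(\nu)=(q;q)_\infty^{s-1}\,\overline\chi(\mathcal W_s(p,p')).$$

### Previous results

* Garoufalidis and Vuong [GV] conjectured that the invariants of any knot along any ray $n\lambda$ are *c-stable* (see §6). They proved this for torus knots when $\mathfrak g$ has rank 2. They identified cancellation in the Rosso–Jones sum as the obstacle in higher rank.
* Kanade [K1, Theorem 6.1] proved that $J_{nr\Lambda_1}\to\Omega_r/\Delta_r$ for $\mathfrak{sl}_r$ with $r\le p$, and treated the other residues modulo $r$. He left open whether the limit is a $0$-tail. For $p<r$ he conjectured a formula [K1, Conjecture 6.6] and proved it for $(r,p)=(3,2)$.
* Kanade [K2] treated general $\lambda$ for simply-laced $\mathfrak g$ with $p\ge h$. His limit theorem is conditional on the conjecture that $m_{n\lambda}(\nu)/m_{n\lambda}(\nu')\to1$.
* Tails for one-row or one-column colours of rational knots, which include $T(2,p')$, were obtained in [BGHPZ].

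### New results

Let $\Phi_p=\{\alpha\in\Phi:(\rho,\alpha^\vee)\in p\mathbb Z\}$, with Weyl group $W_p$ and positive roots $\Phi_p^+=\Phi_p\cap\Phi^+$. For $\gamma\in P$ define
$$\Theta_\gamma=\frac1{|W_p|}\sum_{\nu\in\gamma+Q}D(\nu)\varphi(\nu),\qquad D(\nu)=\prod_{\alpha\in\Phi_p^+}\frac{(p\nu+\rho,\alpha)}{(\rho,\alpha)} .$$
Put $\Lambda=\{\nu\in P:(p\nu+\rho,\alpha)>0\text{ for all }\alpha\in\Phi_p^+\}$.

The subsystem $\Phi_p$ is closed if $\mathfrak g$ is simply-laced, and it is empty if $p\ge h$. When it is closed, let $L\supset T$ be the connected reductive subgroup with roots $\Phi_p$. For $\mathfrak{sl}_r$, this is the block subgroup whose blocks are the residue classes of $\{1,\dots,r\}$ modulo $p$.

Let $X_\lambda\subset\mathbb P(V_\lambda)$ be the orbit of the highest weight line, and let $\widetilde X_\lambda$ be its affine cone.

* We call $\lambda$ **semistable** if $V_{n\lambda}$ has a nonzero $L$-invariant vector for some $n\ge1$. The gcd of such $n$ is denoted $N(\lambda)$.
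* We call $\lambda$ **free** if, for general $v\in\widetilde X_\lambda$, the orbit $Lv$ is closed and the stabiliser of the line $[v]$ in $L$ is $Z$. Free weights are semistable.

**Theorem 1.** *Suppose $\Phi_p$ is closed. In (a)–(c), $n\to\infty$ through multiples of $N(\lambda)$.*

*(a) If $\lambda$ is semistable, then $J_{n\lambda}$ has lowest degree $0$ for large $n$, and*
$$\widehat J_{n\lambda}\to\frac{\mathcal T_\lambda}{\Delta},\qquad \mathcal T_\lambda=\frac1{a_\lambda(0)}\sum_{\nu\in Q\cap\Lambda}a_\lambda(\nu)\varphi(\nu).$$
*The integers $a_\lambda(\nu)\ge0$ are the ranks of the modules of covariants defined in §3.*

*(b) If $\lambda$ is free, then $N(\lambda)$ is the order of $\lambda$ in $P/Q$, and $\mathcal T_\lambda=\Theta_0$. More generally, $F_{(n+j)\lambda}/b_n\to\Theta_{j\lambda}$ for each $j\ge 0$, where $b_n$ is the constant term of $J_{n\lambda}$.*

*(c) If $p\ge h$, every $\lambda\ne0$ is free and $\widehat J_{(n+j)\lambda}\to\widehat\Theta_{j\lambda}/\Delta$. Moreover, $m_{(n+j)\lambda}(\nu)/m_{(n+j)\lambda}(\nu')\to1$ for all $\nu,\nu'\in j\lambda+Q$.*

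*(d) Let $\mathfrak g$ be simply-laced. Every self-dual dominant weight is semistable. If $p\ge3$, every regular self-dual dominant weight is free. So is every weight in the interior of the cone spanned by the semistable weights, and this interior contains $\rho$.*

Part (c) proves the multiplicity conjecture of [K2] in all types, and so makes the limit theorem there unconditional. For $p<h$, part (b) gives new limits, in which the $\mathcal W$-character sum is weighted by the polynomial $D$.

For $\mathfrak{sl}_r$ we remove all hypotheses. Let $V^L_\nu$ be the irreducible $L$-module of highest weight $\nu$. The *moment polytope* $\Pi(\lambda)$ is the closure of $\{\nu/n: V^L_\nu\subset V_{n\lambda}\}$.

**Theorem 2.** *Let $\lambda$ be any dominant weight of $\mathfrak{sl}_r$, and let $\beta$ be the point of least norm in $\Pi(\lambda)$. Then $\beta$ is dominant for $\mathfrak{sl}_r$. Let $r_1,\dots,r_k$ be the lengths of its runs of equal coordinates.*

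*The coordinates of $\lambda$ can be distributed into semistable dominant weights $\lambda^i$ of $\mathfrak{sl}_{r_i}$ so that, for some constants $c,C>0$ and all $n\ge1$,*
$$F_{n\lambda}=q^{d(n)}\Big(\prod_{i=1}^kF_{n\lambda^i}+O(q^{cn-C})\Big),\qquad d(n)=\tfrac{pp'}2|\beta|^2n^2+(p'-p)(\beta,\rho)n. \tag{1}$$
*Let $n\to\infty$ through common multiples of the $N(\lambda^i)$. Then $J_{n\lambda}$ eventually has lowest degree $d(n)$, and*
$$\widehat J_{n\lambda}\longrightarrow \frac{\mathcal T_{\lambda^1}\cdots\mathcal T_{\lambda^k}}{\Delta_r}\in1+q\mathbb Z[[q]].$$

A block with $\lambda^i=0$ contributes $\Delta_{r_i}$. A block with $\lambda^i\neq0$ and $r_i\le p$ contributes $\Omega_{r_i}$.

**Theorem 3.** *Let $\mathfrak g=\mathfrak{sl}_r$.*

*(a) Put $s=\min(p,r)$. Let $n\ge0$ be arbitrary if $p\le r$, and divisible by $r$ if $p>r$. Then*
$$\widehat J_{n\Lambda_1}\equiv\frac{\Delta_{r-s}}{\Delta_r}\,\Omega_s\pmod{q^{n+1}}.$$

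*(b) Let $\lambda=(\lambda_1>\dots>\lambda_k>0)$ be a partition with distinct parts, and let $r\ge pk$. As $n\to\infty$ through all integers,*
$$\widehat J_{n\lambda}\to\frac{\Delta_{r-pk}}{\Delta_r}\,\Omega_p^{\,k}.$$

Part (a) proves [K1, Conjecture 6.6] and both $0$-tail statements expected in [K1, Remark 6.4].

**Theorem 4.** *(a) For every simple $\mathfrak g$ and every dominant $\lambda$ there is $N\ge1$ such that each sequence $m\mapsto J_{(j+Nm)\lambda}$, $0\le j<N$, is c-stable. The same holds in the normalisation of [GV].*

*(b) For $\mathfrak{sl}_5$, $\lambda=\Lambda_1+\Lambda_2$ and $p=3$, the full normalised sequence is not c-stable. Thus [GV, Conjecture 1.5] fails as literally stated, already for $T(3,4)$.*

The failure in (b) is caused by a term $q^{n/2}$. Part (a) says that the conjecture becomes true for these knots once fractional powers of $q^n$ are allowed.

Outside type A we do not identify the limit when $\lambda$ is not semistable or $\Phi_p$ is not closed. Only Theorem 4(a) applies in those cases.

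## 2. Removing the cancellation

For dominant $\mu$ put $e(\mu)=\frac{p'}{2p}|\mu|^2+(\frac{p'}p-1)(\mu,\rho)$. Since
$$e(\mu)-e(\mu')=\big(\mu-\mu',\ \tfrac{p'}{2p}(\mu+\mu')+(\tfrac{p'}p-1)\rho\big),$$
the function $e$ is strictly increasing in the dominance order. Also $e(\mu)>0$ for $\mu\ne0$.

**Lemma 5.** *For any $\mathfrak g$ we have $F_\lambda=\sum_\nu m_\lambda(\nu)\varphi(\nu)$. If $p\nu+\rho=w(\mu+\rho)$ with $\mu$ dominant, then*
$$\varphi(\nu)=\varepsilon(w)\,q^{e(\mu)}\prod_{\alpha>0}(1-q^{(\mu+\rho,\alpha)}). \tag{2}$$

*Proof.* The function
$$f(x)=q^{\frac{p'}{2p}(|x|^2-|\rho|^2)+|\rho|^2}\sum_w\varepsilon(w)q^{-(x,w\rho)}$$
is $W$-alternating, and $f(p\nu+\rho)=\varphi(\nu)$. The Weyl denominator formula gives (2). It also gives $f(\mu+\rho)=\Delta\, q^{\frac{p'}{2p}(\mu,\mu+2\rho)}\operatorname{qdim}V_\mu$.

Write $\mathsf A_x=\sum_w\varepsilon(w)e^{wx}$. The $W$-invariance of $m_\lambda$ gives $\psi_p(\operatorname{ch}V_\lambda)=\sum_\nu m_\lambda(\nu)\mathsf A_{p\nu+\rho}/\mathsf A_\rho$. Now apply the linear map $\mathsf A_x/\mathsf A_\rho\mapsto f(x)$. ∎

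This is Morton's computation, as generalised in [K1, K2]. We next collect the terms that cancel. In type A this step amounts to Littlewood's theorem on $p$-quotients [Li].

Assume $\Phi_p$ is closed, and let $\mathfrak l=\operatorname{Lie}L$. The weight $\rho/p$ is regular, dominant and integral for $\mathfrak l$. Hence $\chi=\rho/p-\rho_L$ is dominant and integral for $\mathfrak l$. For $\nu\in\Lambda$ put
$$U_\nu=V^{\mathfrak l}_{\nu+\chi}\otimes (V^{\mathfrak l}_\chi)^*,\qquad b_\lambda(\nu)=\dim\operatorname{Hom}_L(U_\nu,V_\lambda).$$
The weights of $U_\nu$ lie in $\nu+Q$, so $U_\nu$ is an $L$-module.

**Lemma 6.** *We have*
$$F_\lambda=\sum_{\nu\in(\lambda+Q)\cap\Lambda}b_\lambda(\nu)\varphi(\nu). \tag{3}$$
*The vectors $p\nu+\rho$ in this sum are regular and lie in distinct $W$-orbits. In particular, $\varphi(0)=\Delta$, and $\varphi(\nu)\in q\mathbb Z[q]$ for $0\ne\nu\in Q\cap\Lambda$.*

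*Proof.* The group $W_p$ acts on $\lambda+Q$ by $u*\nu=u(\nu+\rho/p)-\rho/p$, and $\varphi(u*\nu)=\varepsilon(u)\varphi(\nu)$. Non-free orbits therefore contribute zero in Lemma 5. Each free orbit meets $\Lambda$ exactly once, and the resulting coefficient of $\varphi(\nu)$ is
$$\sum_{u\in W_p}\varepsilon(u)\,m_\lambda\big(u(\nu+\chi+\rho_L)-\chi-\rho_L\big).$$
By the Brauer–Klimyk formula, this is the multiplicity of $V^{\mathfrak l}_{\nu+\chi}$ in $V_\lambda\otimes V^{\mathfrak l}_\chi$. That multiplicity is $b_\lambda(\nu)$.

If $(p\nu+\rho,\alpha^\vee)=0$, then $\alpha\in\Phi_p$, which is impossible for $\nu\in\Lambda$.

Suppose $w(p\nu+\rho)=p\nu'+\rho$ with $\nu,\nu'\in(\lambda+Q)\cap\Lambda$. Then $w\rho-\rho\in pQ$. The stabiliser of $\rho$ in the affine reflection group $W\ltimes pQ$ is generated by reflections, so $w\in W_p$. Both vectors lie in the open dominant chamber of $W_p$, so $w=1$. The last assertion now follows from (2). ∎

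**Type A.** The simple roots of $\Phi_p$ are $\epsilon_i-\epsilon_{i+p}$, of height $p$. Hence $\chi\perp\Phi_p$, the set $\Lambda$ consists of the $L$-dominant weights, and $U_\nu=V^L_\nu$.

Represent $\lambda$ by a partition, and $\nu\in\lambda+Q$ by the integer vector with the same coordinate sum. Put $\nu^{[i]}=(\nu_i,\nu_{i+p},\dots)$ for $1\le i\le p$. Then $b_\lambda(\nu)=0$ if $\nu$ has a negative entry. Otherwise,
$$b_\lambda(\nu)=\text{the coefficient of }s_\lambda\text{ in }s_{\nu^{[1]}}\cdots s_{\nu^{[p]}}. \tag{4}$$
Put $\sigma(\nu)=\sum_i\nu^{[i]}=(\nu_1+\dots+\nu_p,\ \nu_{p+1}+\dots+\nu_{2p},\dots)$. This is the highest weight of the product in (4). So, for nonnegative $\nu\in\Lambda$,
$$b_\lambda(\nu)\ne0\ \Rightarrow\ \sigma(\nu)\text{ dominates }\lambda,\qquad \sigma(\nu)=\lambda\ \Rightarrow\ b_\lambda(\nu)=1. \tag{5}$$

## 3. Proof of Theorem 1

The next lemma is a standard device in the study of covariants; compare Brion and Dixmier [BD].

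**Lemma 7.** *Let $A\ne\mathbb C$ be a finitely generated nonnegatively graded domain with $A_0=\mathbb C$, and let $N=\gcd\{n:A_n\ne0\}$. Let $\mathcal M$ be a finitely generated, torsion-free graded $A$-module, concentrated in degrees congruent to $j$ modulo $N$. Then $\dim\mathcal M_{n+j}/\dim A_n\to\operatorname{rank}\mathcal M$ as $n\to\infty$ in $N\mathbb Z$.*

*Proof.* Put $a_n=\dim A_n$. It is positive for all large $n\in N\mathbb Z$. It is eventually a quasi-polynomial, with some period $K\in N\mathbb Z$, so $a_{n+K}\sim a_n$.

Given $d\in N\mathbb Z$, choose large $d_1\equiv d$ and $d_2\equiv-d$ modulo $K$. Multiplication by nonzero elements gives $a_n\le a_{n+d_1}\le a_{n+d_1+d_2}\sim a_n$. Hence $a_{n+d}\sim a_{n+d_1}\sim a_n$. This proves the lemma for free modules.

In general, a maximal independent set of homogeneous elements spans a free submodule $\mathcal M'$ of the same rank. There is a homogeneous $f\ne0$ with $f\mathcal M\subset\mathcal M'$. Then $\dim\mathcal M'_n\le\dim\mathcal M_n\le\dim\mathcal M'_{n+\deg f}$, and the lemma follows. ∎

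The ring $R=\mathbb C[\widetilde X_\lambda]=\bigoplus_nV_{n\lambda}^*$ is a domain. By Hilbert's finiteness theorem, $A=R^L$ is finitely generated and $\mathcal M^\nu=(R\otimes U_\nu)^L$ is a finite $A$-module. This module is torsion-free, and $\dim\mathcal M^\nu_n=b_{n\lambda}(\nu)$. For semistable $\lambda$ define
$$a_\lambda(\nu)=\operatorname{rank}_A\bigoplus_{N(\lambda)\mid n}\mathcal M^\nu_n .$$
Since $U_0$ contains the trivial module, $a_\lambda(0)\ge1$. In type A, $U_0$ is trivial and $a_\lambda(0)=1$.

**Part (a).** Since $Z\subset L$, we have $N(\lambda)\lambda\in Q$. Lemma 7 gives $b_{n\lambda}(\nu)/b_{n\lambda}(0)\to a_\lambda(\nu)/a_\lambda(0)$. By Lemma 6, the lowest term of $F_{n\lambda}$ is the constant $b_{n\lambda}(0)$ for large $n$.

The quadratic part of $E$ is positive definite. So each power of $q$ in (3) involves only a finite set of $\nu$, independent of $n$, and we may pass to the limit termwise.

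**Part (b).** For general $v$, the orbit $Lv$ is closed and of maximal dimension. It is therefore a whole fibre of $\widetilde X_\lambda\to\operatorname{Spec}A$. General fibres are reduced, so they are isomorphic to $L/H$ with $H=\ker(\lambda|_Z)$. Taking invariants is exact, whence
$$\operatorname{rank}\mathcal M^\nu=\dim(\mathbb C[L/H]\otimes U_\nu)^L=\dim U_\nu^H.$$

Let $o$ be the order of $\lambda$ in $P/Q$. Then $\lambda(Z)$ is the group of $o$-th roots of unity, and $o\mid N(\lambda)$. If $\zeta^{N(\lambda)}=1$, then $v$ and $\zeta v$ lie in the same fibre. So $\zeta v\in Lv$, and freeness gives $\zeta\in\lambda(Z)$. Hence $N(\lambda)=o$.

For $\nu\in j\lambda+Q$, the group $H$ acts trivially on $U_\nu$, and $\mathcal M^\nu$ lives in degrees congruent to $j$ modulo $o$. Lemma 7 and the Weyl dimension formula give
$$\frac{b_{(n+j)\lambda}(\nu)}{b_{n\lambda}(0)}\longrightarrow\frac{\dim U_\nu}{\dim U_0}=D(\nu). \tag{6}$$
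The product $D\varphi$ is invariant under the $*$-action and vanishes on non-free orbits. Its sum over $(j\lambda+Q)\cap\Lambda$ is therefore $\Theta_{j\lambda}$. Together with (3), this proves (b).

**Part (c).** Now $L=T$, $b=m$ and $D=1$. The cone $\widetilde X_\lambda$ is irreducible and spans $V_\lambda$, so a general $v$ has a nonzero component in every weight space. Since $0$ is interior to the weight polytope, $Tv$ is closed. An element of $T$ fixing $[v]$ acts on $V_\lambda$ as a scalar, so it is central. Thus $\lambda$ is free, and (6) gives the statement on multiplicities.

It remains to show that exactly one $\nu\in j\lambda+Q$ minimises the order of $\varphi(\nu)$. Its multiplicity is then the lowest coefficient of $F_{(n+j)\lambda}$ for large $n$, and (6) gives the limit of $\widehat J$.

The $W$-orbits of the vectors $p\nu+\rho$ together form one orbit $\mathcal O$ of $W\ltimes pQ$. It avoids all walls, so it meets the fundamental alcove exactly once.

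Let $x\in\mathcal O$ be dominant and outside this alcove. Then $(x,\alpha^\vee)>p$ for some $\alpha>0$. The point $x-((x,\alpha^\vee)-p)\alpha\in\mathcal O$ lies strictly between $x$ and $s_\alpha x$. Its dominant conjugate is therefore strictly below $x$ in the dominance order. By (2) and the monotonicity of $e$, only the alcove point can minimise the order. By Lemma 6, it corresponds to a single $\nu$.

**Part (d).** Identify roots with coroots. The element $t=\exp(2\pi i\rho/p)$ is central in $L$. Choose a principal $\mathfrak{sl}_2$-triple $(x_+,2\rho,x_-)$, with $x_-$ adjoint to $x_+$ for the standard compact form $G_c$. In the corresponding $SL_2$, the element $t$ comes from the nonscalar matrix $\operatorname{diag}(e^{\pi i/p},e^{-\pi i/p})$.

*Self-dual weights are semistable.* Let $\langle\,,\rangle$ be a nondegenerate invariant bilinear form on $V_\lambda$. The function $v\mapsto\langle v,tv\rangle$ is $L$-invariant.

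The highest weight vector $v_\lambda$ generates a principal submodule $\operatorname{Sym}^d\mathbb C^2$, with $d=2(\lambda,\rho)$. This submodule contains the lowest weight vector, so the form is nonzero on it. The vectors $u^d$, $u\in\mathbb C^2$, lie in $\widetilde X_\lambda$, and $\langle u^d,tu^d\rangle$ is a nonzero multiple of $\det(u,tu)^d$. This is nonzero for general $u$, so $A_2\ne0$.

*The weight $\rho$ is free for $p\ge3$.* We use the Kempf–Ness theorem [MFK, Sj] for $K=L\cap G_c$. If the moment map of $K$ vanishes at $x=[v]$, then $Lv$ is closed and $L_x$ is the complexification of $K_x$.

Identify $X_\rho=G/B$ with the $G_c$-orbit of $\rho$. The moment map is then the orthogonal projection to $\mathfrak l$. The point $x=(x_++x_-)/2$ lies in this orbit and is orthogonal to $\mathfrak l$.

For $p\ge3$, the vectors $x_\pm$ lie in different eigenspaces of $\operatorname{Ad}t$. Hence $K_x$ fixes both of them, and so $K_x=Z$. Thus $x$ is stable, with stabiliser $Z$. Openness of stability and Luna's slice theorem give the same for a general point of $G/B$.

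*Other weights.* For $x=gB$ and a one-parameter subgroup $\tau$ of $L$, let $\mu_\lambda(x,\tau)$ be the lowest $\tau$-weight occurring in $gv_\lambda$. By the Bruhat decomposition, $\mu_\lambda(x,\tau)=(\lambda,\tau')$, where $\tau'$ is a $G$-conjugate of $\tau$ in $T$ that does not depend on $\lambda$. The Hilbert–Mumford criterion [MFK] says that $x$ is semistable (respectively stable) for $\lambda$ exactly when $\mu_\lambda(x,\tau)\le0$ (respectively $<0$) for all nontrivial $\tau$.

Suppose $\lambda=a\rho+b\lambda'$, with rational $a>0$, $b\ge0$ and $\lambda'$ semistable. A general $x$ is semistable for $\lambda'$, is stable for $\rho$, and has stabiliser $Z$. By linearity it is stable for $\lambda$, so $\lambda$ is free.

Sums of semistable weights are semistable, by multiplying invariant sections. So the preceding paragraph covers every weight in the interior of their cone. It also covers regular self-dual $\lambda$, with $\lambda'=\lambda-\rho$.

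Finally, let $x$ be stable for $\rho$. Each $\tau$ is $L$-conjugate into $T$. Only finitely many sets of $T$-weights occur for vectors in $Lgv_\rho$, and each has $0$ in the interior of its convex hull. Hence $\mu_\rho(x,\tau)\le-\delta|\tau|$ for some $\delta>0$. So $x$ is stable for all rational weights near $\rho$, and $\rho$ is interior to the cone. ∎

## 4. Proof of Theorem 2

In this section $\mathfrak g=\mathfrak{sl}_r$. Let $\beta$ be a rational dominant vector and $M\subset G$ its centraliser. Let $\lambda'\in W\lambda$ be $M$-dominant, with $\lambda'-\beta$ in the span of the roots of $M$. Write $b^M_{n\lambda'}(\nu)$ for the multiplicity of $V^{L\cap M}_\nu$ in $V^M_{n\lambda'}$.

Call $(\beta,\lambda')$ a **splitting** of $\lambda$ if, for all $n\ge1$ and $\nu\in\Lambda$,
$$b_{n\lambda}(\nu)=\begin{cases}0&\text{if }(\nu,\beta)<n|\beta|^2,\\ b^M_{n\lambda'}(\nu)&\text{if }(\nu,\beta)=n|\beta|^2.\end{cases} \tag{7}$$
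Let $\lambda^i$ be the restriction of $\lambda'$ to the $i$-th block $\mathfrak{sl}_{r_i}$ of $M$. The blocks are intervals of indices. Hence $L\cap SL_{r_i}$ is exactly the subgroup attached to $\mathfrak{sl}_{r_i}$ and $p$.

**Proposition 8.** *Every splitting satisfies (1).*

*Proof.* Write $\nu=n\beta+\eta$ in (3). Direct expansion gives
$$E(\nu,w)=d(n)+pp'n\,(\beta,\eta)+pn\,(\beta,\rho-w\rho)+E(\eta,w), \tag{8}$$
and $E(\eta,w)\ge|\eta|^2-C$ for a constant $C$.

By (7), only terms with $(\beta,\eta)\ge0$ occur. Since $\beta$ is dominant, $(\beta,\rho-w\rho)\ge0$, with equality exactly when $w$ lies in the Weyl group $W_M$. Both pairings lie in a discrete subgroup of $\mathbb Q$ that does not depend on $n$. So, up to $O(q^{d(n)+cn-C})$, we may keep only the terms with $(\beta,\eta)=0$ and $w\in W_M$.

For these terms $b_{n\lambda}(\nu)=b^M_{n\lambda'}(\nu)$. This vanishes unless $\nu-n\lambda'$ is in the root lattice of $M$. In that case $\eta=(\eta^1,\dots,\eta^k)$ has sum zero on each block, and the multiplicity is $\prod_ib_{n\lambda^i}(\eta^i)$. Moreover, $E(\eta,w)$ is the sum of the corresponding exponents for the blocks.

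We have obtained the expansion (3) of $\prod_iF_{n\lambda^i}$, restricted to those $(L\cap M)$-dominant $\eta$ for which $n\beta+\eta$ is $L$-dominant. Every positive root outside $M$ pairs positively with $\beta$. So this restriction is automatic when $|\eta|\le\delta n$, for a small fixed $\delta>0$. The remaining terms are $O(q^{\delta^2n^2-C})$. ∎

We use two known results to construct a splitting.

**Sorting** (Lam, Postnikov and Pylyavskyy [LPP]). Let $\mu,\mu'$ be partitions, and let $\pi_1\ge\pi_2\ge\cdots$ list all their parts. Then $s_{(\pi_1,\pi_3,\dots)}s_{(\pi_2,\pi_4,\dots)}-s_\mu s_{\mu'}$ is a nonnegative combination of Schur functions.

**The open stratum** (Mumford and Brion [Ne, Br]; Kirwan and Ness [Ki, §§12–13], [Ne]). Let $X\subset\mathbb P(V)$ be a smooth irreducible projective $L$-variety. The points $\nu/n$ with $(V^L_\nu)^*\subset H^0(X,\mathcal O(n))$ are exactly the rational points of a rational convex polytope.

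Suppose the point $\beta$ of least norm in this polytope is nonzero. Let $L(\beta)\subset L$ be the parabolic subgroup with roots $(\alpha,\beta)\ge0$. Let $Y_\beta$ be the set of $[v]\in X$ for which the lowest $\beta$-weight occurring in $v$ is $|\beta|^2$. Then $\beta$ indexes the open Kirwan–Ness stratum. In particular, for some nonempty $L(\beta)$-stable open set $Y^{ss}\subset Y_\beta$, the action map $L\times_{L(\beta)}Y^{ss}\to X$ is an open embedding.

**Proposition 9.** *The point $\beta$ of least norm in $\Pi(\lambda)$ is dominant. It is part of a splitting in which every $\lambda^i$ is semistable.*

*Proof.* The point $\beta$ is rational, so we can choose $n_0\geq1$ with $b_{n_0\lambda}(n_0\beta)>0$. If $\beta=0$, take $\lambda'=\lambda$. Assume from now on that $\beta\neq0$.

*Dominance.* Let $\nu=n_0\beta$, in the coordinates of (4). For $i<j\le p$, rearrange the entries in positions $i,j,i+p,j+p,\dots$ in decreasing order. By (4) and the sorting theorem, the new vector still has positive multiplicity. It also has the same norm. The point of least norm in a convex set is unique, so the vector is unchanged. This holds for all $i<j$, so $\nu$ is weakly decreasing.

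*The splitting.* This step follows the method of the reduction rules of Roth [Ro] and Ressayre [Re]. Put $X=X_\lambda$. Taking the lowest $\beta$-weight component is a morphism from $Y_\beta$ to the fixed locus of $\beta$ in $X$. The set $Y^{ss}$ is irreducible, because $X$ is irreducible and $L(\beta)$ is connected. So $Y^{ss}$ maps into a single component $X'$ of the fixed locus.

This component has the form $X'=M[v_{\lambda'}]$, with $\lambda'\in W\lambda$ dominant for $M$. Thus $H^0(X',\mathcal O(n))=(V^M_{n\lambda'})^*$. Let $Y$ be the preimage of $X'$ in $Y_\beta$. It is an irreducible Białynicki-Birula cell containing $Y^{ss}$ as an open subset.

The map $L\times_{L(\beta)}\overline Y\to X$ is proper and birational, and $X$ is normal. Hence
$$V_{n\lambda}^*=H^0(X,\mathcal O(n))=\operatorname{Ind}_{L(\beta)}^LH^0(\overline Y,\mathcal O(n)).$$
Frobenius reciprocity gives
$$b_{n\lambda}(\nu)=\dim\operatorname{Hom}_{L(\beta)}\big((V_\nu^L)^*,\,H^0(\overline Y,\mathcal O(n))\big). \tag{9}$$

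View a section $f$ as a homogeneous function of degree $n$ on the punctured cone over $\overline Y$. Suppose $f$ has $\beta$-weight $-a$. For $[v]\in Y$ with lowest component $v_0$, homogeneity gives
$$\lim_{t\to0^+}t^{\,a-n|\beta|^2}f(v)=f(v_0).$$
So $f\ne0$ forces $a\ge n|\beta|^2$. If $a=n|\beta|^2$, then $f$ is determined by its restriction to $X'$.

Restriction from $X$ to $X'$ is onto, since it is nonzero and its target is an irreducible $M$-module. Therefore all $\beta$-weights of $H^0(\overline Y,\mathcal O(n))$ are at most $-n|\beta|^2$, and the top weight space is $(V^M_{n\lambda'})^*$.

On the other hand, all $\beta$-weights of $(V^L_\nu)^*$ are at least $-(\nu,\beta)$, and the bottom weight space is $(V_\nu^{L\cap M})^*$. So (9) vanishes if $(\nu,\beta)<n|\beta|^2$.

The unipotent radical of $L(\beta)$ raises $\beta$-weights. So, when $(\nu,\beta)=n|\beta|^2$, the maps counted in (9) are exactly the $(L\cap M)$-maps from this bottom space to that top space. This proves (7).

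Finally, $b^M_{n_0\lambda'}(n_0\beta)=b_{n_0\lambda}(n_0\beta)>0$. Hence $\lambda'-\beta$ lies in the span of the roots of $M$, and $\prod_ib_{n_0\lambda^i}(0)>0$. So each $\lambda^i$ is semistable. ∎

Propositions 8 and 9 give (1). Now apply Theorem 1(a) to each block. For large admissible $n$, each factor in (1) has a nonzero constant as its lowest term, and the error does not affect any fixed coefficient. The limit has integer coefficients because $a_{\lambda^i}(0)=1$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

**Part (a).** By (4), $b_{n\Lambda_1}(\nu)=1$ if $\nu=(\nu_1,\dots,\nu_s,0,\dots,0)$ is nonnegative with sum $n$. Otherwise it is $0$.

Put $k=pn/s$, an integer with $k\ge n$, and let $\delta=(s-1,\dots,0)$. Write $\varphi_s$ and $\varphi_r$ for $\varphi$ in $\mathfrak{sl}_s$ and $\mathfrak{sl}_r$. We first note that
$$\sum_{\nu\in\mathbb Z^s,\ \sum\nu_i=n}\varphi_s(\nu)=\pm\Omega_s. \tag{10}$$
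This is clear if $s\mid n$. If $s=p$, the vectors $p\nu+\delta$ are exactly the integer vectors congruent to $\delta$ modulo $p$ with a prescribed sum. Subtract $n$ from every coordinate and apply a fixed cyclic permutation. This maps them bijectively onto the corresponding vectors for $n=0$. So (10) follows from the alternation of $f$ in Lemma 5. (This case is also [K1, Proposition 3.2].)

For $\nu$ as in (10), the entries of $p\nu+\delta$ are distinct. Their decreasing rearrangement is $(k,\dots,k)+\kappa+\delta$, where $\kappa\in\mathbb Z^s$ is weakly decreasing with sum zero. Since $0\le\delta_i<p$, the vector $\nu$ is nonnegative exactly when $\kappa_s\ge-k$. The order of $\varphi_s(\nu)$ is
$$e(\kappa)\ge\tfrac12|\kappa|^2\ge\tfrac12\sum_i|\kappa_i|\ge-\kappa_s. \tag{11}$$

For nonnegative $\nu$, formula (2) gives
$$\varphi_r(\nu,0^{r-s})=q^{d}\,\Delta_{r-s}\,\varphi_s(\nu)\prod_{i\le s<j\le r}(1-q^{k+\kappa_i+j-i}),$$
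where $d=e(k^s,0^{r-s})$ does not depend on $\nu$.

By (11), deleting the last product changes this term by $O(q^{d+k+1})$. Also by (11), the terms of (10) with $\kappa_s<-k$ are $O(q^{k+1})$. Therefore
$$F_{n\Lambda_1}=\pm q^d\big(\Delta_{r-s}\Omega_s+O(q^{k+1})\big).$$
Since $\Omega_s\in1+q\mathbb Z[[q]]$ and $k\ge n$, part (a) follows.

**Part (b).** Modulo constant vectors, put
$$\beta=\big((\lambda_1/p)^p,\dots,(\lambda_k/p)^p,0^{r-pk}\big),\qquad\lambda'=(\lambda_1,0^{p-1},\dots,\lambda_k,0^{p-1},0^{r-pk}),$$
where exponents denote repetition. With $\sigma=\sigma(\nu)$ and $\lambda_{k+1}=0$, summation by parts gives
$$(\nu,\beta)-n|\beta|^2=\frac1p\sum_{j=1}^k(\lambda_j-\lambda_{j+1})\sum_{i\le j}(\sigma_i-n\lambda_i).$$
Suppose $b_{n\lambda}(\nu)\ne0$. By (5), this quantity is nonnegative, and it vanishes only if $\sigma=n\lambda$. Conversely, every nonnegative $\nu\in\Lambda$ with $\sigma=n\lambda$ has multiplicity $1$.

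These are the multiplicities of $V^M_{n\lambda'}=\bigotimes_i\operatorname{Sym}^{n\lambda_i}\mathbb C^p$, so $(\beta,\lambda')$ is a splitting. Apply Proposition 8. The last block contributes $\Delta_{r-pk}$. By the proof of (a) with $r=p$, where $d=0$, each other block contributes $\pm\Omega_p+O(q^{n+1})$. ∎

## 6. Proof of Theorem 4

Following [GV, Definition 1.3], shift each term $f_n$ of a sequence so that its lowest degree is $0$. The sequence is **c-stable** if there are Laurent series $\Psi_k(n,q)$ in $q$, with coefficients that are integer-valued quasi-polynomials in $n$, such that for every $K\ge0$
$$q^{-K(n+1)}\Big(f_n-\sum_{k\le K}\Psi_k(n,q)\,q^{k(n+1)}\Big)\to0\quad q\text{-adically}.$$
Up to a power of $q$, the normalised invariant used in [GV] is
$$F_{n\lambda}\Big/\prod_{\alpha>0}(1-q^{(n\lambda+\rho,\alpha)}). \tag{12}$$

### Part (a)

We write $F_{n\lambda}$ *exactly* as a finite sum of series of a controlled form. We then do not need to know which terms cancel. The idea is related to Paradan's norm-square decomposition of partition functions; see [SV].

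Let $\mathcal R$ be the union, over positive integers $C$ and $b$, of the sets $(xq)^{-C}\,\mathbb Q[m][[q^{1/b},x]]$. Elements of this ring can be evaluated at any integer $m\ge1$, with $x=q^m$.

**Lemma 10.** *Let $a,b,u_1,\dots,u_d\in P\otimes\mathbb Q$, with the $u_i$ linearly independent. Let $c>0$ be rational, and let $f$ be a polynomial with rational coefficients. Put*
$$S(n)=\sum_{k\in\mathbb Z_{\ge0}^d}f(k)\,q^{c|na+b-\sum k_iu_i|^2}.$$
*For every sufficiently divisible $N$ and every $j$, the series $S(j+Nm)$ is a finite sum of terms $q^{Am^2}\mathcal G(m,q,q^m)$, with $A\in\mathbb Z$ and $\mathcal G\in\mathcal R$.*

*Proof.* For $\sigma\in\{+,-,*\}^d$, let $I_\sigma$ be the product of the sets $\mathbb Z_{\ge0}$, $\mathbb Z_{<0}$, $\mathbb Z$ prescribed by $\sigma$. Let $C_\sigma$ be the corresponding product of $\mathbb R_{\ge0}$, $\mathbb R_{\le0}$, $\mathbb R$. Let $S_\sigma$ be the sum above, taken over $I_\sigma$.

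The function $g(y)=c|a-\sum y_iu_i|^2$ is strictly convex. It has a unique minimiser $y^\sigma$ on $C_\sigma$, and this point is rational. Call $\sigma$ *good* if $y_i^\sigma=0$ whenever $\sigma_i\ne*$.

Suppose $\sigma$ is not good, and choose $i$ with $\sigma_i\ne*$ and $y_i^\sigma\ne0$. Define $\sigma'$ by replacing $\sigma_i$ with $*$, and $\sigma''$ by replacing it with the opposite sign. Then
$$S_\sigma=S_{\sigma'}-S_{\sigma''}.$$
The $i$-th constraint is inactive at $y^\sigma$, so $y^{\sigma'}=y^\sigma$. The cone $C_{\sigma''}\subset C_{\sigma'}$ does not contain this point, so the minimum of $g$ on it is strictly larger.

In both cases the pair (minimum of $g$, number of stars) increases lexicographically. There are only finitely many $\sigma$, so the process terminates. Hence $S$ is an integer combination of the $S_\sigma$ with $\sigma$ good.

Let $\sigma$ be good, and put $y=y^\sigma$ and $z=a-\sum y_iu_i$. Take $N$ with $Ny\in\mathbb Z^d$ and substitute $k=Nmy+\kappa$. Since $y$ is supported on starred coordinates, $\kappa$ again ranges over $I_\sigma$. For $n=j+Nm$ the exponent becomes
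$$cN^2|z|^2m^2+2cN(z,ja+b)\,m+m\,l(\kappa)+c\Big|ja+b-\sum\kappa_iu_i\Big|^2,\qquad l(\kappa)=N\sum_i\kappa_i\,\partial_ig(y).$$

The first-order conditions at the minimum give $l\ge0$ on $I_\sigma$. For sufficiently divisible $N$, the first two coefficients and the coefficients of $l$ are integers, for all $j$. The last term is nonnegative, has bounded denominators, and tends to infinity with $|\kappa|$. Finally, $f(Nmy+\kappa)$ is a polynomial in $m$. So $S_\sigma(j+Nm)$ has the required form. ∎

Kostant's multiplicity formula says that
$$m_{n\lambda}(\nu)=\sum_{w'\in W}\varepsilon(w')\,\mathcal K\big(w'(n\lambda+\rho)-\rho-\nu\big),$$
where $\mathcal K$ is the partition function of the positive roots. By [St], $\mathcal K$ is quasi-polynomial on each cone of a finite rational fan.

Triangulate this fan, take relative interiors of cones, and choose ray generators in the lattice of periods. The support of $\mathcal K$ becomes a finite disjoint union of sets $\gamma+\sum_i\mathbb Z_{\ge0}u_i$, with independent $u_i$, on each of which $\mathcal K$ is a polynomial. Also
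$$E(\nu,w)=\frac{pp'}2\Big|\nu+\frac\rho p-\frac{w\rho}{p'}\Big|^2-\frac{(p'-p)^2}{2pp'}|\rho|^2 .$$
By Lemma 5, $F_{n\lambda}$ is therefore a fixed power of $q$ times a finite sum of series as in Lemma 10. For a suitable $N$ and each $j$ we obtain a finite sum
$$F_{(j+Nm)\lambda}=\sum_Aq^{Am^2}\mathcal G_A(m,q,q^m),\qquad\mathcal G_A\in\mathcal R .$$
Both $\Delta$ and the denominator in (12) are units of $\mathcal R$. So both normalisations of the invariant have expansions of this form.

Not all $\mathcal G_A$ vanish, since $J_{n\lambda}(1)=\dim V_{n\lambda}$. Take the least $A$ with $\mathcal G_A\ne0$. Let $x^B$ be the lowest power of $x$ in $\mathcal G_A$, and let $q^{B'}$ be the lowest power of $q$ in its coefficient.

Divide the invariant by $q^{Am^2+Bm+B'}$. The terms with larger $A$ then have order at least $m^2-O(m)$. So, for each $K$ and all large $m$, the quotient equals
$$\sum_{k\le K}\Psi_k(m,q)\,q^{km}+O(q^{(K+1)m-C}),$$
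where the coefficients of the $\Psi_k$ are polynomials in $m$. The constant term of $\Psi_0$ is a nonzero polynomial, so the quotient has lowest degree $0$ for large $m$.

For $\nu$ in a fixed coset of $Q$, all exponents $E(\nu,w)$ are congruent modulo $\mathbb Z$. The quotient therefore lies in $\mathbb Z[[q]]$ for large $m$. By induction on $k$, each $\Psi_k$ involves only integer powers of $q$, and its coefficients are integers for all large $m$. They are therefore integer-valued polynomials. Replacing $\Psi_k$ by $q^{-k}\Psi_k$ gives c-stability. ∎

### Part (b)

Take $\lambda=(2,1,0,0,0)$, $p=3$ and $n=6m$. Write $\nu=m(4,4,4,3,3)+\eta$ with $\eta\in Q$. Put $t=(\Lambda_3,\eta)=\eta_1+\eta_2+\eta_3$.

By (5), $b_{n\lambda}(\nu)=0$ if $t<0$. If $t=0$ and $|\eta|\le m/2$, then $\nu$ is nonnegative and $L$-dominant, so $b_{n\lambda}(\nu)=1$. Formula (8), with $n\beta=m\Lambda_3$, reads
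$$E(\nu,w)=d(n)+3p'mt+3m(\Lambda_3,\rho-w\rho)+E(\eta,w).$$
Since $E(\eta,w)\ge|\eta|^2-C$, it follows that
$$F_{n\lambda}=q^{d(n)}\big(\Xi_0+q^{n/2}\,\Xi_1+O(q^{n-C'})\big). \tag{13}$$
Here $\Xi_i$ is the sum of $\varepsilon(w)q^{E(\eta,w)}$ over all $\eta\in Q$ with $t=0$ and all $w$ with $(\Lambda_3,\rho-w\rho)=i$. In particular, $\Xi_0=\Omega_3\Omega_2=1+O(q)$.

We claim that $\Xi_1=-q+O(q^2)$. We have $\rho=(2,1,0,-1,-2)$. For $i=1$, the condition on $w$ says that $w\rho$ is an $(S_3\times S_2)$-permutation of $\rho-\alpha_3=(2,1,-1,0,-2)$.

Sort $3\eta+\rho$ within each of the two blocks to obtain $\kappa+\rho$. The entries in each block are distinct modulo $3$. So $\kappa$ is weakly decreasing with sum zero on each block, and $\kappa=0$ only if $\eta=0$. By the rearrangement inequality, the minimum of $E(\eta,w)$ over these $w$ is attained once, and equals
$$1+\tfrac{p'}6|\kappa|^2+(\tfrac{p'}3-1)(\kappa,\rho)+\kappa_3-\kappa_4 .$$
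Here $p'>3$, $(\kappa,\rho)\ge0$ and $|\kappa|^2\ge2(|\kappa_3|+|\kappa_4|)$. So the minimum exceeds $1$ unless $\eta=0$. For $\eta=0$, the minimising element is the simple reflection $s_{\alpha_3}$, which contributes $-q$. This proves the claim.

The denominator in (12) is $\Delta_3\,(1+O(q^n))$. By (13), for $6\mid n$ the shifted normalised invariant is
$$f_n=\frac{\Xi_0+q^{n/2}\,\Xi_1}{\Delta_3}+O(q^{n-C'}).$$

Suppose the full sequence were c-stable. The condition for $K=0$ forces $\Psi_0(n,q)=\Xi_0/\Delta_3$ for $6\mid n$, because a quasi-polynomial that is eventually constant on $6\mathbb Z$ is constant there. The condition for $K=1$ then gives $f_n-\Xi_0/\Delta_3=O(q^{n-C''})$. But this difference has order exactly $n/2+1$ for large $n\in6\mathbb Z$, a contradiction. ∎

## References

[BGHPZ] E. Berry, R. Guo, J. A. Higgins, E. Perez, H. Zaslow, *Rational knots, quivers, and tails of colored HOMFLY-PT polynomials*, arXiv:2611.11685.

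[Br] M. Brion, *Sur l'image de l'application moment*, Lecture Notes in Math. 1296, Springer, 1987.

[BD] M. Brion, J. Dixmier, *Comportement asymptotique des dimensions des covariants*, Bull. Soc. Math. France 119 (1991), 217–230.

[GV] S. Garoufalidis, T. Vuong, *A stability conjecture for the colored Jones polynomial*, Topology Proc. 49 (2017); numbering as in arXiv:1310.7143.

[K1] S. Kanade, *Coloured $\mathfrak{sl}_r$ invariants of torus knots and characters of $\mathcal W_r$ algebras*, arXiv:2207.03685.

[K2] S. Kanade, *Coloured invariants of torus knots, $\mathcal W$ algebras, and relative asymptotic weight multiplicities*, arXiv:2401.15230.

[Ki] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton University Press, 1984.

[LPP] T. Lam, A. Postnikov, P. Pylyavskyy, *Schur positivity and Schur log-concavity*, Amer. J. Math. 129 (2007); arXiv:math/0502446.

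[Li] D. E. Littlewood, *Modular representations of symmetric groups*, Proc. Roy. Soc. London A 209 (1951).

[Mo] H. R. Morton, *The coloured Jones function and Alexander polynomial for torus knots*, Math. Proc. Cambridge Philos. Soc. 117 (1995).

[MFK] D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.

[Ne] L. Ness, *A stratification of the null cone via the moment map*, with an appendix by D. Mumford, Amer. J. Math. 106 (1984).

[Re] N. Ressayre, *Reductions for branching coefficients*, arXiv:1102.0196.

[RJ] M. Rosso, V. Jones, *On the invariants of torus knots derived from quantum groups*, J. Knot Theory Ramifications 2 (1993).

[Ro] M. Roth, *Reduction rules for Littlewood–Richardson coefficients*, Int. Math. Res. Not. (2011).

[Sj] R. Sjamaar, *Holomorphic slices, symplectic reduction and multiplicities of representations*, Ann. of Math. 141 (1995).

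[St] B. Sturmfels, *On vector partition functions*, J. Combin. Theory Ser. A 72 (1995).

[SV] A. Szenes, M. Vergne, *$[Q,R]=0$ and Kostant partition functions*, Enseign. Math. 63 (2017).
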